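\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\bb{{bb}}
\def\bs{\backslash}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\def\Xt{\widetilde{X^\circ}}
\def\Xh{\widehat{X^\circ}}
\def\Lt{\widetilde{\mathcal L}}
\def\Lh{\widehat{\mathcal L}}
\newcommand\im{\operatorname{Im}}
\newcommand\PO{\operatorname{PO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

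\title[Type IV arrangements and one infinite product]{Compactifying type IV arrangement complements with one infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Looijenga's theorem that the complement of an arithmetic arrangement in a locally symmetric variety of type IV has a projective compactification of Baily-Borel kind, which is the proj of an algebra of meromorphic automorphic forms when its boundary is small. The coefficients of a single Weierstrass product give both the algebraic structure on the intermediate semitoric compactification and the final contraction. No local theory of cusps is needed.

We also determine when the new boundary is the strict transform of the semitoric one.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X=\G\bs\DD$ be a locally symmetric variety of type IV with automorphic line bundle $\Lcal$. An arithmetic arrangement $\Hcal$ of hyperplane sections of $\DD$ defines a hypersurface $D$ in $X$. Looijenga \cite{II} compactifies $X^\circ=X-D$ by means of a diagram
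\[
X^\bb\longleftarrow X^\Sigma\longleftarrow\Xt\longrightarrow\Xh .
\]
Here $X^\bb$ is the Baily-Borel compactification, $X^\Sigma$ is the semitoric compactification defined by $\Hcal$, and $\Xt$ is the blowup of the arrangement. The last arrow is at first only a map of topological spaces. His main result (Theorem 7.4 and Corollary 7.5 of \cite{II}) says that it is the morphism defined by a semiample line bundle, and that under a condition on the intersections of $\Hcal$ its target is the proj of the algebra of automorphic forms on $X^\circ$.

The proof in \cite{II} goes through two local theories. Over a boundary curve it contracts abelian torsors and uses Eisenstein series. Over a cusp it constructs $X^\Sigma$ with Fourier series and the analyticity criterion of Baily and Borel, and then obtains a Stein property from a second kind of series, estimated by the reduction theory of cones. After that it removes the selfintersections of $D$, introduces global Poincar\'e series, and applies the theory of linearized arrangements of \cite{I}. The later accounts in \cite{yz}, \cite{ww} and \cite{shen} review this construction, and we know of no other proof.

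Our aim is to replace these steps by the study of one function,
\[
\Theta(z,T)=\prod_v\bigl(1+T(z\cdot v)^{-k}\bigr),
\]
where $v$ runs over the normal vectors of the arrangement. Two elementary facts suffice. First, a polynomial without zeros in the upper half-plane grows in absolute value along vertical half-lines. This turns convergence on compact sets into convergence up to the boundary, for both kinds of boundary component at once. Second, the zeros of $\Theta(z,\cdot)$ are the numbers $-(z\cdot v)^k$, and these locally determine the point, whichever stratum it lies in. The analytic structure of $X^\Sigma$ then comes from normalizing a graph, and $\Xh$ from a Stein factorization. Selfintersections cause no trouble, and we see along the way that $X^\Sigma$ is projective.

The spaces and their definitions are Looijenga's. So are the series $\sum_v(z\cdot v)^{-km}$, which up to constants are the coefficients of $\log\Theta$. For a finite arrangement, inverting the linear forms gives the reciprocal plane (\cite{I}, \cite{ps}), and the fact about polynomials is classical from the Hermite-Biehler theory. Viewing $X^\Sigma$ as a normal variety over $X^\bb$ is close in spirit to Theorem 5.14 of Alexeev and Engel \cite{ae}, which we do not use.

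Section \ref{sec:cones} contains the definitions, and Section \ref{sec:estimate} the estimate. We construct $X^\Sigma$ as a variety in Section \ref{sec:semitoric} and prove the main theorem in Section \ref{sec:contraction}. There we also show that the supplementary last sentence of Corollary 7.5 of \cite{II} needs an extra hypothesis, and we prove it in a sharp form. Semitoric compactifications that do not come from arrangements are not treated.

No result of \cite{I} or \cite{II} is assumed. The proof uses the Baily-Borel theorem, the covering by Siegel sets, the blowup of a finite linear arrangement, and standard facts about normal analytic spaces \cite{gr}.

\section*{List of Notation}
\begin{itemize}
\item[$S$] The set of normal vectors of $\Hcal$.
\item[$\Sigma$] The collection of cones defined by $\Hcal$.
\item[$S_\sigma$] The vectors of $S$ that are annihilated by the cone $\sigma$.
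\item[$S_x$] The normal vectors of the hyperplanes through the point $x$.
\item[$\pi_\sigma$] Projection along the support space $V_\sigma$ of $\sigma$.
\item[$P_\sigma$] The semigroup that defines the basic open sets $B(K,\sigma)$.
\item[$\Theta_m$] The coefficient of $T^m$ in $\Theta$.
\item[$E$] The reduced preimage of the arrangement in $\Xt$.
\end{itemize}

\tableofcontents

\section{Cones and boundary strata}\label{sec:cones}
Let $n\ge1$, and let $V$ be a complex vector space of dimension $n+2$ with a $\QQ$-structure and a rational symmetric bilinear form $x\cdot y$ of signature $(2,n)$. Let $\DD\subset\PP(V)$ be a component of the set defined by $z^2=0$, $z\cdot\bar z>0$. A section of the $m$th power of the automorphic bundle $\LL$ is a function of degree $-m$ on the cone over $\DD$. We fix an arithmetic group $\G$ preserving $\DD$ and a $\G$-stable lattice $\Lambda\subset V(\QQ)$ on which the form is integral. Until Remark \ref{rem:neat} we assume that $\G$ is neat.

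Let $\Hcal$ be a finite union of $\G$-orbits of rational hyperplanes of signature $(2,n-1)$. Choose a primitive normal vector in $\Lambda$ for each of them. By neatness we can do so equivariantly, and we get a $\G$-stable set $S$ with $-M\le v^2<0$ for some $M$ and all $v\in S$. The real quadratic form $4|z\cdot v|^2/(z\cdot\bar z)-v^2$ in $v$ is positive definite. So for $z$ in a compact subset of the cone over $\DD$,
\begin{equation}\label{eq:compact}
|z\cdot v|\ge \mathrm{const}\,\|v\|\quad\text{for all but finitely many }v\in S .
\end{equation}
In particular, for $r>n+2$ the sum $\sum_{v\in S}|z\cdot v|^{-r}$ converges uniformly on such a set once finitely many terms are omitted.

\subsection{Tube coordinates}
We let $a\wedge b\in\wedge^2V$ act on $V$ by $z\mapsto(z\cdot a)b-(z\cdot b)a$. Let $I$ be an isotropic line spanned by a primitive $e\in\Lambda$. Choose a rational isotropic $e'$ with $e\cdot e'=1$, and put $W=\{e,e'\}^\perp$. Normalized by $z\cdot e=1$, the points of $\DD$ are
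\[
z=e'+\zeta-\tfrac12\zeta^2e,\qquad \zeta\in W,\quad\eta:=\im\zeta\in C,
\]
where $C$ is one of the two cones of positive vectors in $W(\RR)$. For $u\in W$, the map $\exp(e\wedge u)$ is translation by $u$. We identify $u$ with $e\wedge u$, so that $C$ becomes a cone $C_I\subset\wedge^2V(\RR)$. A nonzero rational isotropic $a\in\bar C$ then spans a ray $C_J$, which depends only on the isotropic plane $J=\langle e,a\rangle$.

For $v=\alpha e'+w+\beta e\in S$ we have
\begin{equation}\label{eq:tube}
\im(z\cdot v)=w\cdot\eta\quad\text{if }\alpha=0,\qquad
|z\cdot v|\ge\tfrac12(\eta^2-M)\quad\text{if }\alpha\ne0 .
\end{equation}
Indeed, in the second case $\alpha\in\ZZ$ and $z\cdot v=v^2/2\alpha-\frac\alpha2(\zeta-w/\alpha)^2$. Moreover $|(\xi+i\eta)^2|\ge\eta^2$ for real $\xi$: for $\xi^2\le0$ look at the real part, and otherwise use $(\xi\cdot\eta)^2\ge\xi^2\eta^2$.

When $\alpha=0$ we call $w^\perp$ a \emph{wall}. These $w$ lie in a lattice and have $-M\le w^2<0$. As in \eqref{eq:compact}, only finitely many of them have $|w\cdot\eta|$ below a given bound, locally uniformly in $\eta\in C$. The reflection $s_w$ preserves $\bar C$, so $a\cdot s_wb\ge0$ for $a,b\in\bar C$. Hence
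\begin{equation}\label{eq:reflection}
(w\cdot a)(w\cdot b)\ge-\tfrac M2\,a\cdot b .
\end{equation}
If $a$ is rational, the nonzero values of $|w\cdot a|$ have a lower bound $\epsilon>0$. Therefore
\begin{equation}\label{eq:wall}
w\cdot(\eta+ta)\ge\epsilon t-\tfrac M{2\epsilon}\,a\cdot\eta\qquad\text{if }w\cdot a>0,\ \eta\in C,\ t\ge0,
\end{equation}
and symmetrically if $w\cdot a<0$.

\subsection{The Satake space}
Let $\Sigma$ consist of $\{0\}$, the rays $C_J$, and the relatively open cells into which the walls cut the cones $C_I$. Write $\tau\le\sigma$ if $\tau\subset\bar\sigma$. Put $I(\sigma)=I$ for a cell of $C_I$ and $I(\sigma)=J$ for $\sigma=C_J$, and define
\[
S_\sigma=\{v\in S:\sigma v=0\},\qquad V_\sigma=I(\sigma)^\perp\cap S_\sigma^\perp,\qquad N_\sigma=\exp\bigl(I(\sigma)\wedge V_\sigma\bigr)(\RR).
\]
In tube coordinates, with $I\subset I(\sigma)$ and $a\in\sigma$, the set $S_\sigma$ is given by $\alpha=w\cdot a=0$. For a cell, $V_\sigma=I\oplus\langle\sigma\rangle_\CC$, and $N_\sigma$ is the group of real translations along $\sigma$.

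Let $\G^\sigma$ be the group of $\g\in\G$ that preserve $\sigma$ and fix $V_\sigma^\perp$ pointwise. The semigroup
\[
P_\sigma=\G^\sigma N_\sigma\exp(i\bar\sigma)
\]
preserves $\DD$ and fixes $V_\sigma^\perp$ pointwise. The group $N_\sigma$ centralizes $\sigma$. It is rational and unipotent, so $N_\sigma=(\G\cap N_\sigma)Q_\sigma$ with $Q_\sigma$ compact, and $\G\cap N_\sigma\subset\G^\sigma$. For $\sigma=\{0\}$ we put $S_\sigma=S$, $V_\sigma=0$ and $P_\sigma=\{1\}$.

If $\tau\le\sigma$, then $V_\tau\subset V_\sigma$ and $\G^\tau\subset\G^\sigma$. The latter holds because a cell $\ge\tau$ is determined by its position relative to the walls through $\tau$.

\begin{definition}[\cite{II}]
Let $\pi_\sigma$ be the projection from $\DD$ to $\PP(V/V_\sigma)$. Give $\DD^\Sigma=\coprod_\sigma\pi_\sigma\DD$ the topology generated by the sets
\[
B(K,\sigma)=\coprod_{\tau\le\sigma}\pi_\tau(P_\sigma K),\qquad K\subset\DD\text{ open},\quad\sigma\in\Sigma.
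\]
Put $X^\Sigma=\G\bs\DD^\Sigma$. Its structure sheaf consists of the continuous functions that are holomorphic on the strata $\pi_\sigma\DD$.
\end{definition}

Near a point of $\pi_\sigma\DD$ we always normalize by $z\cdot e=1$, with $e\in I(\sigma)$ primitive. For $\sigma=\{0\}$ we take any real $e$ with $e^2>0$. Then $y\cdot v$ is defined for $y\in\pi_\tau\DD$, $\tau\le\sigma$ and $v\in V_\tau^\perp$.

For empty $\Hcal$ the definition gives $\DD^\bb$ and $X^\bb$. We use the following two classical results.

\smallskip
\emph{The Baily-Borel theorem} \cite{bb}. The space $X^\bb$ is a normal projective variety. The bundle $\Lcal=\G\bs\LL$ extends to an ample line bundle on it, locally generated by $(z\cdot e)^{-1}$. Each point of $\DD^\bb$ has a neighborhood that meets its translate by $\g\in\G$ only if $\g$ fixes the point.

\smallskip
\emph{Siegel sets} (\cite{borel}, Th\'eor\`eme 13.1). Finitely many Siegel sets cover $\DD$ modulo $\G$. Such a set is relatively compact, or else in suitable tube coordinates it has bounded real part and imaginary part in $[1,\infty)Q+A$. Here $Q\subset C$ is compact and $A\subset\bar C$ is a cone spanned by at most two rational vectors. So it lies in a set $\exp(i\Pi)K$, with $K\subset\DD$ compact and $\Pi\subset\bar C$ a cone spanned by finitely many rational vectors.

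\section{An estimate near the boundary}\label{sec:estimate}
We begin by identifying the neighborhoods of a point.

\begin{lemma}\label{lem:basis}
Let $\tau\le\sigma$, let $a\in\tau$ be rational, and let $z\in\DD$ be such that $\pi_\tau z\in B(K,\sigma)$. Then $B(\exp(ita)K',\tau)\subset B(K,\sigma)$ for large $t$ and a small neighborhood $K'$ of $z$.
\end{lemma}

\begin{proof}
We may assume $\tau\neq\{0\}$. The set $\Omega=P_\sigma K$ is open and $P_\sigma$-stable, and it contains a point $z_0$ of the fiber of $\pi_\tau$ through $z$. We claim that every $z_1$ in this fiber has $\exp(ita)z_1\in\Omega$ for large $t$. Granting this, compactness gives $\exp(ita)Q_\tau K'\subset\Omega$ for suitable $t$ and $K'$. As $\G^\tau\exp(i\bar\tau)\subset P_\sigma$, we get $P_\tau\exp(ita)K'\subset\Omega$, which proves the lemma.

In tube coordinates $\zeta_1-\zeta_0$ lies in $W_\tau=V_\tau\cap W$. Suppose that $\sigma=\tau=C_J$. Then $N_\tau$ contains the real translations along $W_\tau$. It also contains the maps $\exp(a\wedge u)$, $u\in W_\tau(\RR)$, which move $\zeta_0$ by $(\zeta_0\cdot a)u$ modulo $\CC a$. Since $\zeta_0\cdot a$ is not real, $\zeta_1\in N_\tau\zeta_0+i\RR a$, and the claim follows.

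Otherwise $\sigma$ is a cell, and its span contains $W_\tau$. Put $u=\im(\zeta_1-\zeta_0)$ and take $b\in\sigma$ so small that $\zeta_0-ib\in\Omega$. It is enough to see that $b+u+ta\in\sigma$ for large $t$. This vector is eventually in $C$, because either $a^2>0$ or $a\cdot u=0<a\cdot b$. The walls through $\tau$ contain $a$ and $u$, so relative to them it has the position of $b$. By \eqref{eq:wall} it is eventually on the same side as $a$, hence as $b$, of all the other walls.
\end{proof}

Thus the sets $B(\exp(ita)K',\tau)$ form a neighborhood basis at $\pi_\tau z$. In particular, $\exp(ita)z'\to\pi_\tau z$ as $(z',t)\to(z,\infty)$, and $X$ is dense in $X^\Sigma$. Taking $K'$ connected, we see that each point of $X^\Sigma$ has a basis of neighborhoods that meet $X$ in connected sets.

Fix an integer $k>n+3$. The next lemma is the only convergence statement that we need at the boundary.

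\begin{lemma}\label{lem:estimate}
Let $\sigma\ne\{0\}$, let $a\in\sigma$ be rational and let $K\subset\DD$ be compact. Then $\sum_{v\in S-S_\sigma}|z\cdot v|^{-k}$ tends to $0$ as $t\to\infty$, uniformly for $z\in\Omega_t:=P_\sigma\exp(ita)K$.
\end{lemma}

\begin{proof}
The group $\G^\sigma$ fixes $e$ and permutes $S-S_\sigma$. So we need only consider the points $\zeta_0+ita+ib$ with $\zeta_0\in Q_\sigma K$ and $b\in\bar\sigma$. At such a point $\eta^2\ge2t\,a\cdot\im\zeta_0$. Moreover, for a wall not through $\sigma$ we have $w\cdot a\ne0$, and $w\cdot b$ is zero or has the sign of $w\cdot a$. Hence \eqref{eq:tube} and \eqref{eq:wall} give
\[
|z\cdot v|\ge R(t)\quad(z\in\Omega_t,\ v\in S-S_\sigma),\qquad\text{with }R(t)\to\infty .
\]
Fix $t_0$ with $R(t_0)>0$, and let $z$ lie in the compact set $K_0=\exp(it_0a)Q_\sigma K$. For $b\in\bar\sigma$ and $v\in S-S_\sigma$, the polynomial $s\mapsto(\exp(sb)z)\cdot v$ has no root with $\im s\ge0$, because there $\exp(sb)z\in\Omega_{t_0}$. Each of its roots is therefore farther from $i$ than from $0$, and so
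\[
|(\exp(ib)z)\cdot v|\ge|z\cdot v| .
\]
It follows that $\sum_{v\in S-S_\sigma}|z\cdot v|^{-(k-1)}$ is bounded on $\Omega_{t_0}$ by its maximum on $K_0$, which is finite by \eqref{eq:compact}. For $t\ge t_0$, the sum in the lemma is at most this maximum divided by $R(t)$.
\end{proof}

For $y\in\pi_\tau\DD$ we put $(y\cdot v)^{-1}=0$ when $v\in S-S_\tau$. We write $S_y$ for the set of $v\in S_\tau$ with $y\cdot v=0$, which is finite by \eqref{eq:compact}.

\begin{corollary}\label{cor:l1}
Every $x\in\DD^\Sigma$ has a neighborhood on which $S_y\subset S_x$ and on which $y\mapsto\bigl((y\cdot v)^{-k}\bigr)_{v\in S-S_x}$ is a continuous map to $\ell^1$.
\end{corollary}

\begin{proof}
Let $x\in\pi_\sigma\DD$. The entries with $v\in S_\sigma$ depend only on the projection of $y$ to $\pi_\sigma\DD$, and they are controlled by \eqref{eq:compact}. The others are controlled by Lemma \ref{lem:estimate}. So the map is defined near $x$ and continuous at $x$. The same argument applies at the nearby points.
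\end{proof}

\section{The semitoric compactification}\label{sec:semitoric}

\subsection{The topological space}

\begin{proposition}\label{prop:top}
The space $X^\Sigma$ is compact Hausdorff and maps continuously to $X^\bb$. Near the image of $x\in\pi_\sigma\DD$ it is the quotient by $\G^\sigma$ of a neighborhood of $x$.
\end{proposition}

\begin{proof}
The projection $\DD^\Sigma\to\DD^\bb$ is continuous by Lemma \ref{lem:basis} for the empty arrangement, since $P_\sigma$ lies in the semigroup of $C_{I(\sigma)}$.

\emph{Separation.} We show that any $x\in\pi_\sigma\DD$ and $x'\in\pi_{\sigma'}\DD$ have neighborhoods $B$ and $B'$ such that $\g B\cap B'\ne\emptyset$ implies $\g x=x'$. By the Baily-Borel theorem we may assume that $x$ and $x'$ have the same image in $\DD^\bb-\DD$, and that $\g$ fixes this image. Then $\g$ has finite order on $I(\sigma)$, so by neatness it is the identity there.

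If $I(\sigma)$ is a plane, then $\g\sigma=\sigma'$. This also holds if it is a line and $B$, $B'$ are small. For on $B\cap\DD$ the numbers $|w\cdot\eta|$ are bounded by some $R$ for the finitely many walls through $\sigma$. For all other walls, \eqref{eq:wall} shows that on a smaller $B$ they exceed $R$, and that $w\cdot\eta$ has the sign that $w$ has on $\sigma$. So $\sigma$ can be read off from any point of $B\cap\DD$, and likewise $\sigma'$, with the same $R$.

We may thus assume that $\sigma'=\sigma=\g\sigma$, and that $B=B(K,\sigma)$ and $B'=B(K',\sigma)$ with $K$, $K'$ relatively compact. Then $\g\pi_\sigma z=\pi_\sigma z'$ for some $z\in K$ and $z'\in K'$. For each $v\in S_\sigma$ the number $z\cdot\g^{-1}v=z'\cdot v$ is bounded, so \eqref{eq:compact} leaves finitely many choices for $\g^{-1}v$. Hence our $\g$ induce only finitely many transformations of $V_\sigma^\perp$, and so of $\pi_\sigma\DD$. Shrinking $K$ and $K'$ excludes those that do not take $x$ to $x'$.

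This proves that $X^\Sigma$ is Hausdorff. It also shows that the stabilizer of $x$ acts on $V_\sigma^\perp$ through a finite group. By neatness that stabilizer is $\G^\sigma$, which gives the last assertion.

\emph{Compactness.} Consider one of the finitely many sets $\exp(i\Pi)K$ that cover $\DD$ modulo $\G$. If a wall strictly separates two generators $a,b$ of $\Pi$, then $a+b\in C$, and \eqref{eq:reflection} bounds both $w\cdot a$ and $w\cdot b$. So there are only finitely many such walls. Cutting $\Pi$ along them, we may assume that no wall strictly separates two of its generators $a_1,\dots,a_r$.

For $A\subset\{1,\dots,r\}$, let $\sigma_A\in\Sigma$ contain $\sum_{j\in A}a_j$. Then $A'\subset A$ implies $\sigma_{A'}\le\sigma_A$. So by Lemma \ref{lem:basis} the map
\[
K\times[0,\infty]^r\to\DD^\Sigma,\qquad (z,t)\mapsto\pi_{\sigma_A}\exp\Bigl(i\sum_{j\notin A}t_ja_j\Bigr)z,\quad A=\{j:t_j=\infty\},
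\]
is continuous. The images of these maps in $X^\Sigma$ make up a compact, hence closed, set. It contains the dense set $X$.
\end{proof}

\subsection{The product}
Define $\Theta_m$ by
\[
\Theta(z,T)=\prod_{v\in S}\bigl(1+T(z\cdot v)^{-k}\bigr)=\sum_{m\ge0}\Theta_m(z)T^m .
\]
It is a meromorphic section of $\Lcal^{km}$ on $X$. Near $x\in\DD^\Sigma$ put $\delta_x(y)=\prod_{v\in S_x}y\cdot v$. By Corollary \ref{cor:l1}, the coefficients of
\begin{equation}\label{eq:local}
\delta_x(y)^k\,\Theta(y,T)=\prod_{v\in S_x}\bigl((y\cdot v)^k+T\bigr)\prod_{v\in S-S_x}\bigl(1+T(y\cdot v)^{-k}\bigr)
\end{equation}
are continuous near $x$. For $y\in\pi_\tau\DD$ this is an entire function of $T$, whose zeros are the numbers $-(y\cdot v)^k$ with $v\in S_\tau$. For $y=x$ the coefficient of $T^{|S_x|}$ is $1$.

By compactness, $|S_x|$ has a maximum $m_0$. Choose $d$ such that $\Lcal^{d-km}$ is very ample on $X^\bb$ for $0\le m\le m_0$. Consider the products $G\Theta_m$, where $m\le m_0$ and $G$ runs over a basis of $H^0(X^\bb,\Lcal^{d-km})$. After multiplication by $\delta_x^k$ they are continuous near $x$ and do not all vanish there. So they are the coordinates of the second component of a continuous map
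\[
f:X^\Sigma\to X^\bb\times\PP^N .
\]

\begin{proposition}\label{prop:variety}
The ringed space $X^\Sigma$ is a normal projective variety and $f$ is a finite morphism.
\end{proposition}

\begin{proof}
Each $\Theta_m$ is rational on $X^\bb$. Indeed, a boundary component has codimension one only if $n=1$, or if $n=2$ and it is a curve. No vector of $S$ is then orthogonal to its isotropic subspace, so near it $X^\Sigma=X^\bb$ and $\Theta_m$ is continuous, hence holomorphic. Across the remaining boundary $\Theta_m$ extends meromorphically by Levi's theorem.

So $f(X^\Sigma)$ is the closure of the graph of a rational map that is regular on $X$. Let $Z\supset X$ be its normalization. Since points of $X^\Sigma$ have arbitrarily small neighborhoods that meet $X$ in connected sets, $f$ lifts to a continuous surjection $h:X^\Sigma\to Z$. We prove that every fiber $F$ of $h$ is a point. This is clear over $X$.

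First, $F$ is connected. Otherwise it is covered by two disjoint open sets that both meet it. These cover $h^{-1}O$ for some connected neighborhood $O$ of $h(F)$, and so they disconnect $O\cap X$. That is impossible, because $Z$ is normal.

Next choose $x\in F$ whose cone $\sigma$ has the least dimension, and put $m_1=|S_x|$. Some coordinate $G\Theta_{m_1}$ of $f$ is nonzero at $x$, hence on all of $F$. Trivialize $\Lcal$ by $(z\cdot e)^{-1}$ near the image of $F$ in $X^\bb$. Then all the quotients $\Theta_m/\Theta_{m_1}$, $m\ge0$, are continuous near $F$. By Riemann's extension theorem they are holomorphic on $Z$ near $h(F)$, and so they are constant on $F$. Therefore \eqref{eq:local} has the same zeros for all $y\in F$ near $x$.

These $y$ lie in $\pi_\sigma\DD$, by the choice of $x$. For $v\in S_\sigma$ the continuous function $y\cdot v$ thus takes its values in a discrete set, so it equals $x\cdot v$ for $y\in F$ near $x$. The same holds for $v\in I(\sigma)$, because $F$ lies over one point of $X^\bb$. These vectors span $V_\sigma^\perp$, so $x$ is isolated in $F$. Hence $F=\{x\}$, and $h$ is a homeomorphism.

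The structure sheaves agree as well. A continuous function that is holomorphic on $X$ is holomorphic on $Z$, by normality. Conversely, if $g$ is holomorphic on an open subset of $Z$ and $a\in\sigma$ is rational, then $g(\pi_\sigma z)$ is the locally uniform limit of $g(\exp(ita)z)$. So $g$ is holomorphic on the strata.
\end{proof}

The arrangement is locally linear on this variety. Put $L_x=S_x^\perp$.

\begin{lemma}\label{lem:product}
Near the image of $x$, the variety $X^\Sigma$ is a product $U\times\Delta$, with $U$ normal and $\Delta$ a ball around $0$ in $V/L_x$. The second projection is $y\mapsto y\bmod L_x$, and $X$ corresponds to $(U\cap X)\times\Delta$.
\end{lemma}

\begin{proof}
The space $L_x^\perp$ is negative definite, being orthogonal to a point of $\DD$, and we identify it with $V/L_x$. For $x\in\DD$ the projection is a submersion, and the lemma is clear. Let $x\in\pi_\sigma\DD$ with $\sigma\ne\{0\}$. For $u\in L_x^\perp$, the map $g_u=\exp(e\wedge u)$ is the identity on $V_\sigma$. It commutes with $P_\tau$ for all $\tau\le\sigma$, since $P_\tau$ fixes $e$ and $u$. So $g_uB(K,\tau)=B(g_uK,\tau)$ whenever $g_uK\subset\DD$, and we get a continuous local action of $L_x^\perp$ on $X^\Sigma$ that preserves the strata. It is holomorphic on $X$, hence everywhere by normality. As $g_u$ adds $u$ to $y\bmod L_x$, we may take for $U$ the fiber over $0$.
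\end{proof}

\section{Contraction of the arrangement}\label{sec:contraction}

\subsection{The blowup}
Let $\PO(\Hcal)$ be the set of intersections $L\ne V$ of members of $\Hcal$ for which $\DD_L=\DD\cap\PP(L)$ is nonempty. In the chart of Lemma \ref{lem:product}, the closure of $\DD_L$ is $U\times(\Delta\cap L/L_x)$ if $L\supset L_x$, and is empty otherwise. By compactness, $\G$ has finitely many orbits in $\PO(\Hcal)$. Blowing up these loci in order of increasing dimension gives the normal projective variety $\Xt$. Locally it is $U\times\tilde\Delta$, where $\tilde\Delta$ is the corresponding blowup of a finite linear arrangement.

We recall the structure of $\tilde\Delta$ (see \cite{dcp}; it follows by induction from the standard charts of the blowup of the origin). Let $\PP(V/L)^\circ$ be the complement in $\PP(V/L)$ of the members of $\Hcal$ that contain $L$.
\begin{enumerate}
\item[(i)] Each $L\supset L_x$ gives a smooth divisor $E(L)$, and those through a given point are indexed by a flag. For $v\in S_x$, the divisor of $y\cdot v$ is $\sum_{L\perp v}E(L)$.
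\item[(ii)] The projection to $\PP(V/L)$ is regular on $\tilde\Delta$. The points whose flag has largest member $L$ form a product $\tilde L\times\PP(V/L)^\circ$, where $\tilde L$ is a blowup of $\Delta\cap L/L_x$.
\end{enumerate}
Let $E\subset\Xt$ be the sum of the divisors $E(L)$, and let $(\pi_\sigma\DD)^\circ$ be the set of $y\in\pi_\sigma\DD$ with $S_y=\emptyset$.

\begin{definition}[\cite{II}]
Put
\[
\Xh=\G\bs\Bigl(\coprod_{\sigma\in\Sigma}(\pi_\sigma\DD)^\circ\sqcup\coprod_{L\in\PO(\Hcal)}\PP(V/L)^\circ\Bigr).
\]
Let $c:\Xt\to\Xh$ be the identity outside $E$ and the projection of (ii) on $E$. Give $\Xh$ the quotient topology.
\end{definition}

The stabilizer of $L$ in $\G$ is finite on the definite space $L^\perp$, hence trivial there. So by (ii) the fiber of $c$ over $p\in\PP(V/L)^\circ$ is, in each chart, a finite union of sets $U\times\tilde L'\times\{p'\}$. In particular it is closed. It is also connected, because the part lying over the general points of the connected manifold $\DD_L$ is connected and dense in it.

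Let $\Lcal(\Hcal)$ be the sheaf on $X^\Sigma$ generated near $x$ by $\Lcal$ and the $(y\cdot v)^{-1}\Lcal$ with $v\in S_x$. In the absence of selfintersections this is the sheaf $\sum_H\Lcal(X_H^\Sigma)$ of \cite{II}. Let $s$ be a local equation of $E$ at a point whose flag has largest member $L$. By (i), the function $s/(y\cdot v)$ is holomorphic for $v\in S_x$, and it is nonzero at that point precisely when $v\perp L$. So the coherent pull-back of $\Lcal(\Hcal)$ to $\Xt$ is the line bundle $\Lt=\Lcal(E)$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The line bundle $\Lt$ is semiample and defines the contraction $c$. More precisely, $\Xh$ is a normal projective variety, $c$ is a morphism, and $\Lt=c^*\Lh$ for an ample line bundle $\Lh$ on $\Xh$.
\end{theorem}

\begin{proof}
If we trivialize $\Lt$ by $1/s$, then $\Theta$ becomes $\prod_v\bigl(1+T(s/y\cdot v)^k\bigr)$. By Corollary \ref{cor:l1} its coefficients are continuous, so $\Theta_m$ is a holomorphic section of $\Lt^{km}$. At a point of $E$ over $p\in\PP(V/L)^\circ$, the product is the polynomial
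\begin{equation}\label{eq:polynomial}
\prod_{v\in S\cap L^\perp}\bigl(1+T(p\cdot v)^{-k}\bigr),
\end{equation}
for a suitable representative of $p$ in $V/L$. Its degree lies between $1$ and $m_0$, so $\Theta_1,\dots,\Theta_{m_0}$ have no common zero on $E$.

Choose $l$ divisible by $k\,m_0!$ such that $\Lcal^l$ is very ample on $X^\bb$. The elements of $H^0(X^\bb,\Lcal^l)$, viewed as sections of $\Lt^l$, have $E$ as their common zero set. Together with the $\Theta_m^{l/km}$, $1\le m\le m_0$, they therefore generate $\Lt^l$. Let $q:\Xt\to Y$ be the Stein factorization of the resulting morphism. Then $Y$ is normal and projective, and $\Lt^l$ comes from an ample bundle on $Y$. By \eqref{eq:polynomial}, $q$ is constant on the fibers of $c$, as these are connected.

Conversely, let $F$ be a fiber of $q$. It is either contained in $E$ or disjoint from $E$. In the first case only finitely many polynomials \eqref{eq:polynomial} occur on $F$, up to a rescaling of $T$. Their roots are the numbers $-(p\cdot v)^k$, and the vectors $v$ span $L^\perp$. This leaves finitely many possibilities for $(L,p)$ modulo $\G$. So $F$ is a finite union of fibers of $c$. These are closed and $F$ is connected, so it is a single one.

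In the second case $F$ lies over one point of $X^\bb$, so $\Lcal$ is trivial on $F$. The coordinates $G\Theta_m$ of $f$ are then holomorphic functions on the compact connected variety $F$, hence constant. As $f$ is finite, $F$ is a point.

Thus $q$ and $c$ have the same fibers. Since $q$ is closed, $Y=\Xh$ as a topological space. Finally, $\Lt$ is trivial near each fiber. Near the one over $p\in\PP(V/L)^\circ$ it is generated by $(z\cdot v)^{-1}$ for any $v\in S\cap L^\perp$, a vector that is fixed by the stabilizer of $L$. So $\Lt$ descends to a line bundle $\Lh$, whose $l$th power is ample.
\end{proof}

Write $\DD^\circ$ for the complement of the arrangement in $\DD$.

\begin{corollary}\label{cor:main}
Suppose that no plane in $V$ that is an intersection of members of $\Hcal$ is positive semidefinite. If $\Hcal$ is empty and $n\le2$, suppose also that $X^\bb-X$ contains no divisor. Then the algebra
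\[
\bigoplus_{m\in\ZZ}H^0(\DD^\circ,\Ocal(\LL^m))^\G
\]
is finitely generated by elements of positive degree, and its proj is $\Xh$.
\end{corollary}

\begin{proof}
It suffices to show that $\Xh-X^\circ$ has codimension at least two. For then, by normality, our algebra is the section ring of the ample bundle $\Lh$.

The boundary strata have codimension $\dim L-1$ or $\dim V_\sigma-1$. So we must exclude that some $L$ or $V_\sigma$ is a plane, and such a plane would be positive semidefinite. For $L$ the hypothesis applies directly. It also applies to $V_\sigma$ if $S_\sigma$ contains a vector $v$. Indeed, for each rational $j\in I(\sigma)$ some power of $\exp(j\wedge v)$ lies in $\G$, and it takes $v$ to a vector $v+\lambda j\in S_\sigma$ with $\lambda\neq0$. Hence $V_\sigma=S_\sigma^\perp$ is an intersection of members of $\Hcal$.

If $S_\sigma$ is empty, then $V_\sigma=I(\sigma)^\perp$ is a plane only for $n=1$, or for $n=2$ and $\sigma=C_J$. By assumption $\Hcal$ is then nonempty. For $n=1$ its members are positive planes. For $n=2$ any member meets $J$ in an isotropic line, and so defines a wall. This wall cuts out a ray $\tau\in\Sigma$ with $S_\tau\ne\emptyset$ and $\dim V_\tau=2$. Both cases have been excluded.
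\end{proof}

\begin{remark}\label{rem:neat}
For an arbitrary arithmetic group $\G$, choose a neat normal subgroup $\G'$ of finite index. The sets $B(K,\sigma)$ for $\G$ and for $\G'$ have the same image in $X^\Sigma$. So our spaces for $\G$ are the quotients of those for $\G'$ by the finite group $\G/\G'$, and the algebra for $\G$ is a ring of invariants. Hence Theorem \ref{thm:main} and Corollary \ref{cor:main} hold for $\G$, with orbiline bundles in place of line bundles.
\end{remark}

\begin{remark}
The hypothesis of Corollary 7.5 of \cite{II} speaks of one-dimensional intersections. We have read this projectively, in agreement with Condition 2.1 of \cite{ww}. Read linearly, it would hold for no nonempty $\Hcal$. For the directions of $S$ accumulate on a nonempty closed $\G$-stable subset of the real quadric, hence on all of it, since a lattice acts minimally on a flag manifold (\cite{mostow}, Lemma 8.5). So every positive line is a limit of lines that are intersections of members of $\Hcal$. Our extra condition for empty $\Hcal$ is needed already for modular curves.
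\end{remark}

\subsection{The strict transform of the boundary}
Corollary 7.5 of \cite{II} ends by asserting that the boundary of $\Xh$ is the strict transform of that of $X^\Sigma$. The exact statement is as follows.

\begin{proposition}
The strict transform of $X^\Sigma-X$ in $\Xh$ equals $\Xh-X^\circ$ if and only if every $L\in\PO(\Hcal)$ contains a rational isotropic line.
\end{proposition}

\begin{proof}
The preimage of $X^\Sigma-X$ in $\Xt$ is locally $(U-X)\times\tilde\Delta$, so it is the closure of its part outside $E$. The strict transform is therefore its image under $c$. By (ii), this image contains $\PP(V/L)^\circ$ if $L\supset L_x$ for some boundary point $x\in\pi_\sigma\DD$, and misses it otherwise. In the first case $L$ contains $I(\sigma)$. Conversely, let $L$ contain a rational isotropic line $I=\CC e$. Take $z\in\DD_L$ and a rational $a\in L\cap I^\perp$ with $e\wedge a\in C_I$. The limit $x$ of $\exp(it\,e\wedge a)z$ has $S\cap L^\perp\subset S_x$, so $L\supset L_x$.
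\end{proof}

By Meyer's theorem the condition holds whenever all $L$ have dimension at least five. It does not follow from the hypothesis of Corollary \ref{cor:main}.

\begin{example}
Take the form $x_1^2+x_2^2-3x_3^2-3x_4^2-x_5^2$ on $\ZZ^5$, and let $\G$ be the principal congruence subgroup of level $3$ in the stabilizer of $\DD$. Let $\Hcal$ be the orbit of the hyperplane $x_5=0$, which is anisotropic over $\QQ$. Any $v,v'\in S$ have $v^2=-1$ and $v\cdot v'\equiv-1\pmod3$, so they do not span a negative definite plane. Hence $\PO(\Hcal)=\Hcal$, and no intersection of members is a positive definite plane. Nor is one a degenerate plane, for its radical would contain a rational isotropic line. So Corollary \ref{cor:main} applies, but the point to which $D$ is contracted is not on the strict transform of $X^\Sigma-X$.
\end{example}

\end{document}
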